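\documentclass[12pt,oneside]{amsart}
\usepackage{amsthm,amsfonts,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{setup}[theorem]{Setup}
\theoremstyle{remark}
\newtheorem*{remark*}{Remark}

\newcommand{\down}[1]{\left\lfloor #1\right\rfloor}
\newcommand{\fr}[1]{\left\{ #1\right\}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\NN}{{\mathbb N}}
\newcommand{\OOO}{{\mathcal O}}
\newcommand{\NNN}{{\mathcal N}}
\newcommand{\mm}{{\mathfrak m}}
\newcommand{\Msm}{\Phi_{\mathbf{sm}}}
\newcommand{\Mm}{\Phi_{\mathbf{m}}}
\newcommand{\ep}{\varepsilon}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\Supp}{\operatorname{Supp}}
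\newcommand{\Diff}{\operatorname{Diff}}
\newcommand{\compl}{\operatorname{compl}}

\title{A short proof of the first main theorem on complements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Prokhorov and Shokurov that a
local Fano contraction inherits a complement from a projective log Fano
variety of smaller dimension, including its refinement for
non-exceptional contractions. The proof rests on one log canonical model
and one extension lemma, and needs no induction on the dimension.
\end{abstract}

\maketitle

\section*{Introduction}
This note gives a short proof of the first main theorem on complements,
due to Prokhorov and Shokurov \cite[Th.~3.1]{PS1} (see
Theorem~\ref{main} below). Informally, the theorem says that a
$d$-dimensional Fano contraction over a base of positive dimension has,
near each fiber, a complement whose index already occurs for projective
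log Fano varieties of dimension $d-1$. For a non-exceptional contraction,
and granted the Inductive Conjecture, $d-1$ can be lowered to $d-2$. We
prove both assertions, with the original sets of indices and
coefficients.

The method of extending a complement from a divisor goes back to
\cite[Sect.~5]{Sh} and \cite[Sect.~7]{Sh1}. In \cite{PS1} the divisor is
found on a plt blow-up, which is built from a $\QQ$-factorialization, a
log terminal modification and an MMP. A second MMP makes the anti-log
canonical divisor nef, and the complement is carried back through its
steps. The divisor need not be projective, so there is an induction on
$d$. The non-exceptional case requires in addition an interpolation
between two complements, and a connectedness lemma for numerically
trivial pairs which again depends on the LogMMP \cite[2.4, 3.16]{PS1}.
For a singularity the second MMP is not needed \cite[Sect.~4]{PS2}. For
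general contractions the usual reference today is Birkar's argument
\cite[Prop.~8.1]{B} (see also \cite{H}). It covers lc pairs, but it still
passes through a chain of birational modifications and an induction, it
is aimed only at a bound for the index, and it does not treat the second
assertion.

Our proof has two ingredients. First, on a log resolution we pick a
divisor $S$ which lies over the closed point and is an lc place of a
complement dominating a \emph{prescribed} one. A single log canonical
model then turns $S$ into a projective log Fano variety. The induction
and the interpolation disappear, and all the comparisons of discrepancies
reduce to one estimate for a fixed part (Proposition~\ref{model}).
Second, since $S$ lies in a fiber, sections extend from $S$ by Koll\'ar's
torsion-freeness theorem, with no bigness assumption
(Lemma~\ref{extension}). For $n>0$ this lemma lifts $n$-complements. For
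$n=0$ the same lemma replaces the Inversion of Adjunction, the
Connectedness Lemma and its numerically trivial variant
(Proposition~\ref{criterion}). The non-exceptional case then takes one
paragraph.

The individual devices are known; what we contribute is their
arrangement. The rounding in Lemma~\ref{extension} and the convexity
argument in Lemma~\ref{lift} come from \cite[proof of 5.6]{Sh} and
\cite[6.2]{PS1}. The case $n=0$ is modeled on Koll\'ar's proof of
connectedness \cite[17.4]{Ut}. Killing a connecting homomorphism by
torsion-freeness is a method of Ambro \cite{A} and Fujino
\cite[Sect.~2]{F2}; see \cite[Lemma~4.2]{F3} for a related connectedness
statement. Lemma~\ref{tie} is the usual tie-breaking.
Proposition~\ref{model} combines the perturbations of
\cite[Sect.~2]{PS2} and \cite[1.4.3]{BCHM}. Its closest relatives are plt
blow-ups, or Koll\'ar components (\cite[3.6]{PS1}, \cite[Lemma~1]{X1}),
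and Zhuang's models of special divisors over log Fano pairs (see
\cite[Sect.~4]{X2}, and \cite{LP} for an inductive application).

Section~1 recalls the definitions. Section~2 contains the extension lemma
and its case $n=0$. The theorem is proved in Section~3. The Appendix
states the three general theorems that we quote: torsion-freeness,
existence of log canonical models, and adjunction. No result of
\cite{PS1} is used.

\section{Preliminaries}
\subsection*{Notation}\quad
\newline\noindent
\begin{tabular}{lp{10.5cm}}
$A<1$& all coefficients of $A$ are less than $1$ (similarly for $\le$);\\
$D\in\Phi$& all coefficients of $D$ lie in the set $\Phi$;\\
$B_V$& the crepant pull-back of $B$ under a birational contraction
$\mu\colon V\to X$, so that $K_V+B_V=\mu^*(K_X+B)$;\\
$a(E,B)$& the discrepancy of a prime divisor $E$ over $X$.
\end{tabular}
\par\smallskip\noindent
We work over $\CC$ and follow the terminology of \cite{KM}. Divisors have
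rational coefficients, and all numerical parameters are rational. The
terms lc and klt are also applied to pairs with negative coefficients.
Resolutions are projective, and snc means simple normal crossing.

A \emph{contraction} is a projective morphism $f\colon X\to Z$ of normal
varieties with $f_*\OOO_X=\OOO_Z$. A \emph{log variety of local type}
$(X/Z\ni o,D)$ consists of a contraction with $\dim Z>0$, a closed point
$o\in Z$ and a boundary $D$ on $X$. We take $Z$ affine and shrink it
around $o$ when needed. Thus (semi)ample over $Z$ means the same as
(semi)ample. We often use the following evident fact.
\begin{itemize}
\item[$(*)$] Let $\mu$ be a birational contraction. If a divisor $C$ is
$\QQ$-linearly equivalent to a pull-back under $\mu$, then $\mu_*C$ is
$\QQ$-Cartier and $C=\mu^*\mu_*C$.
\end{itemize}

\begin{definition}[\cite{Sh}]
Let $D$ and $D^+$ be boundaries on $X$, with $K_X+D^+$ lc. We call $D^+$
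a \emph{$\QQ$-complement} of $K_X+D$ if $K_X+D^+\sim_\QQ0$ and
$D^+\ge D$. We call it an \emph{$n$-complement} if
\[
n(K_X+D^+)\sim0\qquad\text{and}\qquad
nD^+\ge n\down{D}+\down{(n+1)\fr{D}}.
\]
In the local case these conditions are imposed over a neighborhood of
$o$.
\end{definition}

If $K_X+D$ is klt and $-(K_X+D)$ is nef and big over the base, then a
$\QQ$-complement exists by Kodaira's lemma and Bertini's theorem. It is
an $n$-complement for all sufficiently divisible $n$.

\begin{definition}[{\cite[Sect.~1]{PS1}}]
A \emph{log Fano variety} is a projective lc pair $(T,B)$, with $B$ a
boundary, such that $-(K_T+B)$ is nef and big and $K_T+B$ has a
$\QQ$-complement. Let $\compl(T,B)$ be the least $n$ for which it has an
$n$-complement. For $\Phi\subset[0,1]$ and $k\ge1$, let $\NNN_k(\Phi)$ be
the set of values of $\compl(T,B)$ on $k$-dimensional log Fano varieties
with $B\in\Phi$. By convention $\NNN_0(\Phi)=\{1,2\}$. Finally, put
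\begin{gather*}
\Mm^1=\Msm=\{1-1/m\mid m\in\NN\cup\{\infty\}\},\\
N_k=\sup\bigcup_{j=1}^k\NNN_k(\Mm^j),\qquad
\Mm^{k+1}=\Msm\cup\Bigl[1-\frac1{N_k+1},\,1\Bigr].
\end{gather*}
If $N_k=\infty$, this means that $\Mm^{k+1}=\Msm$.
\end{definition}

On curves one has $\NNN_1(\Msm)=\NNN_1([0,1])=\{1,2,3,4,6\}$
\cite[5.2]{Sh}. The coefficient sets matter only through the next lemma.

\begin{lemma}[cf. {\cite[4.2]{Sh}}, {\cite[1.7, 1.9]{PS1}}]
\label{coefficients}
Let $d\ge2$, and let $\Phi$ be $\Msm$ or $\Mm^d$.
\begin{enumerate}
\item[(i)] Let $\alpha=1-\frac1m+\frac1m\sum k_ib_i$, where $b_i\in\Phi$,
and $m\ge1$, $k_i\ge0$ are integers. If $\alpha<1$, then $\alpha\in\Phi$.
\item[(ii)] If $\alpha\in\Phi$ and
$n\in\NNN_{d-1}(\Phi)\cup\NNN_{d-2}(\Phi)$, then
$\down{(n+1)\alpha}\ge n\alpha$. So for such $n$, an $n$-complement of a
pair with coefficients in $\Phi$ is a $\QQ$-complement.
\end{enumerate}
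\end{lemma}
\begin{proof}
(i) The sum $b=\sum k_ib_i$ is less than $1$, and nonzero elements of
$\Phi$ are at least $1/2$. So $b$ is $0$ or one of the $b_i$. Now
$\alpha=1-(1-b)/m$ is at least $b$, and lies in $\Msm$ if $b$ does.

(ii) If $\alpha=1-1/m$, then $\fr{(n+1)\alpha}\le\alpha$, which is the
claim. The claim is also clear if $\alpha\ge n/(n+1)$. So it suffices to
check that $n\le N_{d-1}$ when $\Phi=\Mm^d$. For $d=2$ this is the
statement on curves above. Let $d\ge3$. Multiplying a log Fano variety by
$\PP^1$ does not change $\compl$: in one direction add two fibers of the
projection to $\PP^1$, and in the other restrict to a general fiber.
Hence $\NNN_k$ and $N_k$ are non-decreasing in $k$. In particular
$\Mm^d\subset\Mm^{d-1}$, and
$n\in\NNN_{d-1}(\Mm^d)\subset\NNN_{d-1}(\Mm^{d-1})$.
\end{proof}

The following statement is a hypothesis of the second part of the
theorem.

\begin{conjecture}[Inductive Conjecture, {\cite[1.12]{PS1}}]
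\label{inductive}
If a $k$-dimensional log Fano variety with coefficients in $\Phi$ has a
non-klt $\QQ$-complement, then it has a non-klt $n$-complement for some
$n\in\NNN_{k-1}(\Phi)$.
\end{conjecture}

\section{Exceptionality}

\begin{definition}[{\cite[Sect.~5]{Sh}}, {\cite[2.2]{PS1}}]
Let $G$ be a complement of a log variety $(X/Z\ni o,D)$ of local type. An
\emph{lc place} of $G$ is a prime divisor $E$ over $X$ with $a(E,G)=-1$
whose center on $Z$ contains $o$. The complement is \emph{non-klt} if it
has an lc place, and \emph{non-exceptional} if it has at least two. The
log variety is \emph{non-exceptional} if it has a non-exceptional
$\QQ$-complement.
\end{definition}

We show that the presence of a second lc place can be detected on any lc
place lying over $o$.

\begin{setup}
\label{setup}
Let $f\colon X\to Z\ni o$ be a contraction with $\dim Z>0$, let
$\mu\colon V\to X$ be a resolution, and put $h=f\circ\mu$. Let
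$S\subset h^{-1}(o)$ be a smooth prime divisor of $V$. Let $A$ be a
divisor on $V$, not having $S$ as a component, such that
\[
\mu_*A\ge0\qquad\text{and}\qquad -(K_V+S+A)\ \text{is semiample}.
\]
\end{setup}

\begin{lemma}
\label{extension}
In Setup~\ref{setup}, assume that $S+A$ has snc support. For an integer
$n\ge0$ put
\[
L_n=-n(K_V+S)-\down{(n+1)A}.
\]
Then the restriction map $H^0(V,L_n)\to H^0(S,L_n|_S)$ is surjective.
\end{lemma}
\begin{proof}
We have
\[
L_n-S=K_V+\fr{(n+1)A}-(n+1)(K_V+S+A).
\]
So $H^1(V,L_n-S)$ is a torsion-free $\OOO(Z)$-module by
Theorem~\ref{torsion}. The module $H^0(S,L_n|_S)$ is annihilated by the
maximal ideal $\mm_o\ne0$. Hence the connecting homomorphism between them
vanishes.
\end{proof}

\begin{proposition}
\label{criterion}
In Setup~\ref{setup}, the following are equivalent:
\begin{enumerate}
\item[(i)] $K_S+A|_S$ is klt;
\item[(ii)] $a(E,S+A)>-1$ for every prime divisor $E\ne S$ over $V$ whose
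center on $Z$ contains $o$.
\end{enumerate}
\end{proposition}
\begin{proof}
Replace $S+A$ by its crepant pull-back to a log resolution, and $S$ by
its proper transform. This preserves the setup and replaces $A|_S$ by its
crepant pull-back. So we may assume that $S+A$ has snc support. Then (i)
says that $\down{A}\le0$ near $S$, and (ii) says that $\down{A}\le0$ near
$h^{-1}(o)$. Thus (ii) implies (i).

Assume (i). Then the constant $1$ is a section of
$\OOO_V(L_0)=\OOO_V(-\down{A})$ near $S$. By Lemma~\ref{extension} with
$n=0$, there is a rational function $u$ on $V$ with
\[
\dv(u)\ge\down{A}\qquad\text{and}\qquad u|_S=1.
\]
Since $\mu_*A\ge0$, the function $u$ is regular on $X$. So it comes from
$Z$, and $u(o)=1$. Therefore $\dv(u)=0$, and hence $\down{A}\le0$, near
$h^{-1}(o)$.
\end{proof}

\begin{example}
The proposition fails for horizontal $S$. Take $V=X=\PP^1\times Z$,
$S=\{0\}\times Z$ and $A=\{\infty\}\times Z$.
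\end{example}

\section{Fano contractions}

\begin{theorem}[Prokhorov--Shokurov {\cite[Th.~3.1]{PS1}}]
\label{main}
Let $\Phi$ be $\Mm^d$ or $\Msm$. Suppose that a log variety
$(X/Z\ni o,D)$ of local type and of dimension $d$ satisfies
\begin{enumerate}
\item[(a)] $D\in\Phi$;
\item[(b)] $K_X+D$ is klt;
\item[(c)] $-(K_X+D)$ is nef and big over $Z$.
\end{enumerate}
Then the following hold near the fiber over $o$.
\begin{enumerate}
\item[(i)] $K_X+D$ has a non-klt $n$-complement with
$n\in\NNN_{d-1}(\Phi)$.
\item[(ii)] If $(X/Z\ni o,D)$ is non-exceptional and
Conjecture~\ref{inductive} holds for $\Phi$ in dimension $d-1$, then
$K_X+D$ has a non-exceptional $n$-complement with
$n\in\NNN_{d-2}(\Phi)$.
\end{enumerate}
\end{theorem}

\begin{remark*}
In \cite{PS1} the LogMMP in dimension $d$ is a hypothesis of the theorem.
We use only one of its consequences, Theorem~\ref{lcmodel}, and only
once. That consequence is now known in all dimensions, so the hypothesis
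is omitted.
\end{remark*}

If $d=1$, then $X=Z$ is a smooth curve, $D^+=o$ is a non-klt
$1$-complement, and (ii) is vacuous. So let $d\ge2$. Fix a
$\QQ$-complement $G$ of $K_X+D$, and \emph{take it non-exceptional if
this is possible}. We will choose a divisor $S$ adapted to $G$, make it a
log Fano variety, and lift complements from it.

\begin{lemma}
\label{tie}
There are a resolution $\pi\colon W\to X$, a prime divisor $S\subset W$
mapping to $o$, a $\QQ$-complement $G'\ge G$ with $a(S,G')=-1$, and a
divisor $B\ge D_W$ on $W$ such that
\begin{enumerate}
\item[(i)] the union of $\Supp B$ and the $\pi$-exceptional divisors is
snc;
\item[(ii)] $S$ has coefficient $1$ in $B$, and $B-S<1$;
\item[(iii)] $-(K_W+B)$ is ample.
\end{enumerate}
\end{lemma}
\begin{proof}
By Kodaira's lemma and Hironaka's theorem (cf. \cite[\S0-3]{KMM}), there
are a resolution $\pi\colon W\to X$ and a divisor $C\ge0$ such that
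$-(K_W+D_W)-C$ is ample, $\mm_o\OOO_W=\OOO_W(-F)$ is invertible, and
$D_W$, $G_W$, $C$, $F$ and the exceptional divisors are supported on one
snc divisor. Since $-(K_W+D_W)$ is nef and $D_W<1$, we may scale $C$ down
so that $P:=D_W+C<1$. The divisor $F$ is nonzero and maps to $o$, and
$\OOO_W(-F)$ is generated by the global sections $u\in\mm_o$.

Let $c\ge0$ be the largest number with $G_W+cF\le1$. Choose $k>c$ general
linear combinations $u_1,\dots,u_k$ of generators of $\mm_o$, and put
\[
G'=G+\frac ck\sum\dv_X(u_i).
\]
Then $G'_W=G_W+cF+\frac ck\sum H_i$, where the $H_i$ are general members
of a free linear system. By Bertini's theorem the snc condition persists
after adding the $H_i$, and $G'_W\le1$. So $G'$ is a $\QQ$-complement.
The set $I$ of prime divisors with coefficient $1$ in $G'_W$ contains a
component of $F$.

Let $t>0$ be the least number for which some $S\in I$ has coefficient $1$
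in $P+tF$, and fix such an $S$. It is a component of $F$, because $P<1$.
Let $F'$ be $F$ with the component $S$ removed. Put
\[
Q=P+tF-\delta F',\qquad B=(1-\ep)G'_W+\ep Q.
\]
As $-(K_W+P)-tF$ is ample, we can fix $0<\delta<t$ so that $-(K_W+Q)$ is
ample. The coefficient of $Q$ is $1$ along $S$, and less than $1$ along
the other members of $I$. So (ii) holds for $0<\ep\ll1$. Finally,
$K_W+B\sim_\QQ\ep(K_W+Q)$, and both $G'_W$ and $Q$ are $\ge D_W$.
\end{proof}

\begin{proposition}
\label{model}
There are a normal variety $Y$, projective over $Z$, and a birational map
$\varphi\colon W\dashrightarrow Y$ over $Z$ with the following
properties.
\begin{enumerate}
\item[(i)] $T:=\varphi_*S$ is a prime divisor, and every other prime
divisor of $Y$ is the proper transform of a prime divisor of $X$.
\item[(ii)] Let $\Delta$ be the proper transform of $D$ on $Y$, with the
component $T$ removed if it occurs. Then $-(K_Y+T+\Delta)$ is ample.
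\item[(iii)] On any common resolution $V$ of $W$ and $Y$,
\[
D_V\le(T+\Delta)_V\le B_V.
\]
\end{enumerate}
\end{proposition}
\begin{proof}
Let $D'$ be $D_W$ with the coefficient of $S$ raised to $1$, and put
$M=-(K_W+D')$. Thus $D'=D_W+aS$ with $a>0$, and $B-D'$ is effective and
does not contain $S$. Since $\pi_*B\ge D\ge0$, we can choose a divisor
$R\ge0$, whose components are exactly the $\pi$-exceptional prime
divisors other than $S$, such that $0\le B-S+R<1$.

Fix $0<\eta<1$ so small that $-(K_W+B)+\eta(M+S)$ is ample. By Bertini's
theorem this divisor is $\QQ$-linearly equivalent to some $H\ge0$ for
which $\Gamma=B+R-\eta S+H$ is a klt boundary. Then
\[
K_W+\Gamma\sim_\QQ J:=\eta M+R.
\]
We write $J$ in two ways:
\begin{align}
J&=-\eta(K_W+B)+\bigl(R+\eta(B-D')\bigr),\label{upper}\\
J&=-\eta\,\pi^*(K_X+D)-\eta aS+R.\label{lower}
\end{align}
By \eqref{upper}, $J$ is the sum of an ample divisor and an effective
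divisor not containing $S$. So $J$ is big. Let
$\varphi\colon W\dashrightarrow Y$ be the log canonical model of
$(W,\Gamma)$ over $Z$ (Theorem~\ref{lcmodel}). For a common resolution
$p\colon V\to W$, $q\colon V\to Y$ we have
\[
p^*J=q^*\varphi_*J+\Lambda,
\]
where $\varphi_*J$ is ample and $\Lambda\ge0$ is $q$-exceptional. Hence,
for sufficiently divisible $m$, the map $\varphi$ is given by $|mJ|$, and
$m\Lambda$ is the fixed part of $p^*|mJ|$. By \eqref{upper}, $|mJ|$
defines an embedding near the generic point of $S$. So $S$ is not
contracted.

We claim that
\begin{equation}
\label{fixed}
p^*R\le\Lambda\le p^*R+\eta\,p^*(B-D').
\end{equation}
The upper bound follows from \eqref{upper}. For the lower bound, let
$J'\ge0$ be $\QQ$-linearly equivalent to $J$. By \eqref{lower} and $(*)$,
the divisor $J'+\eta aS-R$ is the pull-back of its direct image on $X$,
and this direct image is effective. So $J'+\eta aS\ge R$. As $S$ is not a
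component of $R$, we get $J'\ge R$. This proves \eqref{fixed}.

Since $\Lambda$ is $q$-exceptional, \eqref{fixed} shows that $\varphi$
contracts every component of $R$. As $\varphi^{-1}$ contracts no divisor,
this gives (i). It follows that $\varphi_*J=-\eta(K_Y+T+\Delta)$, which
gives (ii). Consequently
\[
\Lambda-p^*R=\eta\bigl((T+\Delta)_V-D'_V\bigr).
\]
Since $p^*(B-D')=B_V-D'_V$, the inequalities \eqref{fixed} now read
$D'_V\le(T+\Delta)_V\le B_V$. Together with $D_V\le D'_V$, this is (iii).
\end{proof}

Fix a common resolution $V$ on which $(T+\Delta)_V$ and $G'_V$ have snc
support, with morphisms $\mu\colon V\to X$ and $q\colon V\to Y$. From now
on $S$ denotes the proper transform of $S$ on $V$. Write
\[
(T+\Delta)_V=S+A.
\]
By Lemma~\ref{tie}~(i) and (ii) we have $B_V-S<1$ (see
\cite[2.31]{KM}). So Proposition~\ref{model} yields
\begin{equation}
\label{A}
A<1,\qquad \mu_*(S+A)\ge D,\qquad -(K_V+S+A)\ \text{is semiample}.
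\end{equation}
In particular we are in Setup~\ref{setup}, and $K_Y+T+\Delta$ is plt. Put
$D_T=\Diff_T(\Delta)$. By Theorem~\ref{adjunction}, $T$ is normal,
$K_T+D_T$ is klt, and $A|_S$ is the crepant pull-back of $D_T$ to $S$.
The variety $T$ is projective because it maps to $o$, and $-(K_T+D_T)$ is
ample. Theorem~\ref{adjunction} and Lemma~\ref{coefficients}~(i) give
$D_T\in\Phi$. Thus \emph{$(T,D_T)$ is a log Fano variety of dimension
$d-1$ with coefficients in $\Phi$}.

\begin{lemma}[cf. {\cite[6.2]{PS1}}]
\label{lift}
Let $\Theta\ge D_T$ be an $n$-complement of $K_T+D_T$. Then $K_X+D$ has
an $n$-complement $D^+$ with $a(S,D^+)=-1$. If $K_T+\Theta$ is not klt,
then $D^+$ is non-exceptional.
\end{lemma}
\begin{proof}
The crepant pull-back $\Theta_S$ satisfies $n(K_S+\Theta_S)\sim0$ and
$\Theta_S\ge A|_S$. Since $n\Theta_S$ is integral and $A|_S<1$, we have
\[
n\Theta_S\ge\down{n\Theta_S+A|_S}\ge\down{(n+1)A|_S}
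=\down{(n+1)A}|_S.
\]
So $n\Theta_S-\down{(n+1)A}|_S$ is an effective divisor in the class of
$L_n|_S$. By Lemma~\ref{extension} it is the restriction of some
$\Xi\in|L_n|$ not containing $S$. Put
\[
A^+=\frac1n\bigl(\down{(n+1)A}+\Xi\bigr),\qquad D^+=\mu_*(S+A^+).
\]
Then $A^+|_S=\Theta_S$ and $n(K_V+S+A^+)\sim0$. Hence $n(K_X+D^+)\sim0$,
and $D^+_V=S+A^+$ by $(*)$. From \eqref{A} we get $\mu_*A^+\ge0$ and
$nD^+\ge\down{(n+1)D}$. This is the required inequality, as $\down{D}=0$.

To see that $K_X+D^+$ is lc, put $A_t=(1-t)A+tA^+$ for $0\le t\le1$. Each
$A_t$ satisfies Setup~\ref{setup}. For $t<1$ the divisor $K_S+A_t|_S$ is
klt, because $K_S+A|_S$ is klt and $K_S+\Theta_S$ is lc. By
Proposition~\ref{criterion}, $a(E,S+A_t)>-1$ for every $E\ne S$ whose
center on $Z$ contains $o$. Letting $t\to1$ gives $a(E,D^+)\ge-1$. So
$K_X+D^+$ is lc near the fiber over $o$.

If $K_T+\Theta$ is not klt, then Proposition~\ref{criterion} applied to
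$A^+$ gives an lc place of $D^+$ other than $S$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
(i) Let $n=\compl(T,D_T)\in\NNN_{d-1}(\Phi)$, and let $\Theta$ be an
$n$-complement of $K_T+D_T$. Then $\Theta\ge D_T$ by
Lemma~\ref{coefficients}~(ii), and Lemma~\ref{lift} applies.

(ii) Now $G$ is non-exceptional, hence so is $G'\ge G$. Write
$G'_V=S+A'$. The divisor $K_S+A'|_S$ is $\QQ$-linearly trivial, and it is
lc because $A'\le1$. By Proposition~\ref{criterion} it is not klt. From
$G'\ge D$ and Proposition~\ref{model}~(i) we get $q_*A'\ge\Delta$. Since
$A'-A\sim_\QQ-q^*(K_Y+T+\Delta)$, fact $(*)$ gives
\[
A'-A=q^*(q_*A'-\Delta)\ge0.
\]
So the direct image of $A'|_S$ on $T$ is $\ge D_T$. By $(*)$ again, it is
a non-klt $\QQ$-complement of $K_T+D_T$. Conjecture~\ref{inductive} now
provides a non-klt $n$-complement $\Theta$ of $K_T+D_T$ with
$n\in\NNN_{d-2}(\Phi)$. We have $\Theta\ge D_T$ by
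Lemma~\ref{coefficients}~(ii), and Lemma~\ref{lift} gives a
non-exceptional $n$-complement of $K_X+D$.
\end{proof}

Unlike a plt blow-up, the model $Y$ need not dominate $X$.

\begin{example}
Let $X\to Z\ni o$ be the minimal resolution of a Du Val point of type
$E_8$, and let $D=0$. Then $S$ is the curve at the fork of the Dynkin
diagram, and $Y$ is obtained from $X$ by contracting the other seven
curves. Here $T=\PP^1$ and $D_T=\frac12P_1+\frac23P_2+\frac45P_3$. The
boundary $\Theta=\frac12P_1+\frac23P_2+\frac56P_3$ lifts to a non-klt
$6$-complement of $K_X$ (cf. \cite[5.2.3]{Sh}).
\end{example}

\section{Appendix}
Here are the three general theorems used above, in the form in which we
apply them.

\begin{theorem}[Koll\'ar \cite{Ko}; for this form see
{\cite[Th.~6.3~(i)]{F1}}]
\label{torsion}
Let $h\colon V\to Z$ be a surjective projective morphism of varieties,
with $V$ smooth. Let $C$ be a divisor with snc support and $0\le C<1$.
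Let $L$ be a Cartier divisor such that $L-(K_V+C)$ is semiample over $Z$.
Then the sheaves $R^ih_*\OOO_V(L)$ are torsion-free.
\end{theorem}

\begin{theorem}[{\cite[Th.~1.2]{BCHM}}]
\label{lcmodel}
Let $(W,\Gamma)$ be a klt pair with $\Gamma\ge0$, projective over a
quasi-projective variety $Z$, with $K_W+\Gamma$ big over $Z$. Then it has
a log canonical model over $Z$. That is, there is a birational map
$\varphi\colon W\dashrightarrow Y$ over $Z$, with $Y$ normal and
projective over $Z$, such that $\varphi^{-1}$ contracts no divisor,
$K_Y+\varphi_*\Gamma$ is ample over $Z$, and
\[
p^*(K_W+\Gamma)-q^*(K_Y+\varphi_*\Gamma)
\]
is effective and $q$-exceptional for any common resolution
$p\colon V\to W$, $q\colon V\to Y$.
\end{theorem}

Under the LogMMP hypothesis of \cite{PS1}, Theorem~\ref{lcmodel} is just
the Base Point Free Theorem applied on a minimal model of $(W,\Gamma)$.

\begin{theorem}[{\cite[Sect.~3]{Sh}}, {\cite[Ch.~16, 17]{Ut}}]
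\label{adjunction}
Let $(Y,T+\Delta)$ be a plt pair, where $T$ is a prime divisor and
$\Delta=\sum b_i\Delta_i$ with $0\le b_i<1$. Then $T$ is normal, and
\[
(K_Y+T+\Delta)|_T=K_T+\Diff_T(\Delta)
\]
for a klt boundary $\Diff_T(\Delta)$. Its coefficients have the form
$1-\frac1m+\frac1m\sum k_ib_i$ with integers $m\ge1$ and $k_i\ge0$. If
$(T+\Delta)_V=S+A$ on a log resolution $V$, where $S$ is the proper
transform of $T$, then $A|_S$ is the crepant pull-back of
$\Diff_T(\Delta)$ to $S$.
\end{theorem}

\end{document}
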